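\documentclass[reqno,11pt]{amsart}
\usepackage{a4,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\let\Re\undefined \let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\CL}{\Sigma^{\rm CL}}
\newcommand{\CLD}{\Sigma^{\rm CL}_D}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hh}{\mathfrak{h}}

\begin{document}

\title[Poisson statistics for random point interactions]{Poisson statistics for random point interactions at every energy of the localization regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

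\begin{abstract}
We consider Schr\"odinger operators on $\R^d$, $d=1,2,3$, with random point interactions on $\Z^d$. For coupling constants with a bounded density, we prove that the density of states is continuous throughout the localization regime and that the local eigenvalue statistics is Poisson at every energy of that regime, negative or not. The limits at distinct energies are independent. If the couplings fill an interval, the intensity is positive on the spectrum except at band edges. For H\"older continuous distributions of any exponent, we obtain Poisson statistics for the unfolded eigenvalues at almost every energy at which localization holds up to the boundary. For $d=1$, the statistics is Poisson exactly at the energies other than $\pi^2m^2$, $m\ge1$. For $d=2,3$, the energies at which localization can occur are exactly those below $\pi^2$.
\end{abstract}

\maketitle \thispagestyle{empty}

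\tableofcontents

\section{Introduction: Point interactions with random strengths}\label{sec:intro}

Point interactions give continuum random Schr\"odinger operators in which each random variable acts as a perturbation of rank one. This paper concerns the formal Hamiltonian
\begin{equation}\label{eq:H}
H_\omega=-\Delta+\sum_{j\in\Z^d}\lambda_j\,\delta(x-j)
\end{equation}
on $L^2(\R^d)$, $d=1,2,3$, constructed as in \cite{aghkh}. We label the interaction at $j$ by the parameter $\omega_j$ that enters the quadratic form linearly. This is $\lambda_j$ for $d=1$, and the renormalized inverse coupling $1/\lambda_j$ for $d=2,3$. The $\omega_j$ are independent with common law $\mu$. We write $\Sigma$ for the almost sure spectrum and $H_s$ for the periodic operator with all $\omega_j$ equal to $s$.

Localization at negative energies was proved by Boutet de Monvel and Grinshpun \cite{bg} and by Hislop, Kirsch, and Krishna \cite{hkk1}. In \cite{hkk2}, the latter authors studied the local eigenvalue statistics (LES). They assume that the $\lambda_j$ have a bounded density whose support is a compact interval of negative numbers. They prove that the LES is Poisson at energies $E$ below a threshold $\tilde E_0<0$, provided the density of states (DOS) satisfies $n(E)>0$. The intensity is identified by Lebesgue differentiation, so the argument applies at Lebesgue points of $n$. Negative energies are needed there because the free Green's function has to decay.

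We remove the restriction on the energy, the exceptional null set, and the hypothesis $n(E)>0$. We also treat several energies at once, and singular distributions.

Let $\chi_x$ be the characteristic function of the unit cell centered at $x\in\Z^d$. A \emph{cube} $\Lambda=\Lambda_L$ is an open cube made of $L^d$ such cells, and $\tilde\Lambda:=\Lambda\cap\Z^d$. The operator $H^\Lambda_\omega$ is the restriction of $H_\omega$ to $\Lambda$ with Dirichlet boundary conditions. Its resolvent is $R^\Lambda(z)$ and its spectral projections are $P^\Lambda(I)$. We drop the superscript when $\Lambda=\R^d$. The DOS measure and the integrated density of states are
\[
\nu(I):=\E\{\Tr\chi_0P(I)\chi_0\},\qquad N(E):=\nu((-\infty,E]).
\]
With $E^L_j$ the eigenvalues of $H^{\Lambda_L}_\omega$, the LES at $E$ and its unfolded version are the point processes
\begin{equation}\label{eq:les}
\xi^L_E:=\sum_j\delta_{L^d(E^L_j-E)},\qquad \hat\xi^L_E:=\sum_j\delta_{L^d(N(E^L_j)-N(E))}.
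\end{equation}

The \emph{localization regime} $\CL$ is the open set of real energies having a complex neighborhood $U$ such that, for $\Lambda=\R^d$ and every $p>0$,
\begin{equation}\label{eq:loc}
\E\{\|\chi_xR^\Lambda(z)\chi_y\|\}\le C_p\,|\Im z|^{-1}(1+|x-y|)^{-p},\qquad x,y\in\tilde\Lambda,\ z\in U\setminus\R .
\end{equation}
Because the factor $|\Im z|^{-1}$ is allowed, this is weaker than a fractional moment bound. It is the type of estimate that the Laplace transform produces from dynamical localization in expectation. We write $\CLD\subset\CL$ for the set where \eqref{eq:loc} also holds uniformly for all cubes. It contains the interval $(-\infty,\tilde E_0)$ of \cite{hkk2}; see Section \ref{sec:region}. We use two hypotheses, of which the first implies the second with $\kappa=1$.

\begin{description}
\item[{[H1]}] $\mu$ has compact support and a bounded density $h$.
\item[{[H2]}] $\mu$ has compact support, and $\mu(I)\le C|I|^\kappa$ for some $\kappa\in(0,1]$ and all intervals $I$.
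\end{description}

The assumption of \cite{hkk2} is a special case of [H1], with $\supp\mu$ an interval.

\begin{theorem}\label{thm:main1}
Let $d=1,2,3$ and assume {\rm[H1]}.
\begin{enumerate}
\item[(i)] On $\CL$, the measure $\nu$ has a continuous density $n$.
\item[(ii)] For any distinct $E_1,\dots,E_m\in\CL$, the processes $\xi^L_{E_1},\dots,\xi^L_{E_m}$ converge jointly and weakly, as $L\to\infty$, to independent Poisson processes with intensity measures $n(E_1)\,ds,\dots,n(E_m)\,ds$.
\item[(iii)] If $\supp\mu=[a,b]$ and $E\in\CL$, then $n(E)>0$ if and only if $E\in\sigma(H_s)$ for some $s\in(a,b)$. In particular, $n>0$ on $\Sigma\cap\CL$ outside a discrete set of band edges.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main2}
Let $d=1,2,3$ and assume {\rm[H2]}.
\begin{enumerate}
\item[(i)] For $\nu$-almost every $E\in\CLD$, the process $\hat\xi^L_E$ converges weakly to the Poisson process with intensity measure $ds$.
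\item[(ii)] For Lebesgue almost every $E\in\CLD$, the process $\xi^L_E$ converges weakly to the Poisson process with intensity measure $N'(E)\,ds$.
\end{enumerate}
\end{theorem}

The third theorem describes the range of energies covered by the first two. Define the set of \emph{critical energies} by
\[
\cC:=\{\pi^2m^2\,|\,m=1,2,\dots\}\quad(d=1),\qquad \cC:=[\pi^2,\infty)\quad(d=2,3).
\]

\begin{theorem}\label{thm:main3}
\begin{enumerate}
\item[(i)] Under {\rm[H2]}, $\CL\cap\cC=\emptyset$.
\item[(ii)] Under {\rm[H2]} and for $d=1$, $\CL=\CLD=\R\setminus\cC$. For $E\in\cC$, no limit point of $\xi^L_E$ is a Poisson process.
\item[(iii)] For $d=2,3$ and every $E<\pi^2$, there is a law $\mu$ satisfying {\rm[H1]}, with $\supp\mu$ an interval, for which $E\in\CLD$ and $n(E)>0$.
\end{enumerate}
\end{theorem}

Poisson statistics in the localized phase goes back to Molchanov \cite{molchanov} and Minami \cite{minami}, and we follow Minami's scheme of independent arrays. Germinet and Klopp \cite{gk1} developed the unfolded theory. For alloy-type potentials on $\R^d$, Dietlein and Elgart \cite{de} treat energies near the bottom of the spectrum. Independence at distinct energies was proved on the lattice by Klopp \cite{klopp}, for $d=1$, and for $d\ge2$ when the energies are far apart. Shirley \cite{shirley} treated continuum models with $d=1$. Krishna \cite{krishna} has announced independence for the Anderson model and for continuum operators in any dimension; we do not use that work.

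Regularity of the DOS in the localization regime is obtained in \cite{dkm} from smoothness of $h$. Positivity at almost every energy is obtained in \cite{wegner,hm} from a lower bound on $h$. Theorem \ref{thm:main1} needs neither assumption. For H\"older continuous laws on the lattice, Bourgain \cite{bourgain} proved Poisson statistics for $d=1$, and Dolai and Krishna \cite{dk} studied the LES for general $d$ on the scale $L^{-d/\kappa}$. Recently Han \cite{han} settled the lattice problem for $d=1$ with an arbitrary bounded nonconstant potential.

Our proofs rest on two observations. First, every energy outside $\cC$ lies in a gap of some $H_t$, and this operator can replace $-\Delta$ as the reference. Second, the Green's function at a real energy of $\CL$ is almost surely nondegenerate in the sense of Lemma \ref{lem:nondeg}. This qualitative fact is used for all three parts of Theorem \ref{thm:main1}.

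We do not reach the most general statement one would like, namely Poisson statistics at every energy of $\CL$ for an arbitrary nondegenerate law. Laws with atoms are not covered. Under [H2] alone we lose a null set of energies and need localization up to the boundary. We also do not show that $N'$ is positive in that case.

\subsection{Contents of the paper}

Section \ref{sec:local} introduces the local operators and the periodic reference operator. Section \ref{sec:fv} contains the Wegner, Minami, and localization estimates. Continuity and positivity of the DOS, and a decorrelation estimate, are proved in Section \ref{sec:dos}. Section \ref{sec:array} approximates the LES by an independent array, and Section \ref{sec:concl} completes the proofs of Theorems \ref{thm:main1} and \ref{thm:main2}. Theorem \ref{thm:main3} is proved in Section \ref{sec:region}. The proof of its part (i) uses only the definition of $H_\omega$, and we take that part for granted until then.

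\section{Local operators and a periodic reference operator}\label{sec:local}

\subsection{Quadratic forms}

Let $\Lambda$ be a cube or $\R^d$. Functions on $\Lambda$ are extended by zero. For $d=1$, put $Q=H^1_0(\Lambda)$, $q_j\psi=\psi(j)$, and $\hh_\omega[\psi]=\|\psi'\|^2+\sum_j\omega_j|q_j\psi|^2$.

For $d=2,3$, fix a real function $g$ supported in $|x|<1/4$ and smooth away from $0$, which equals $-(2\pi)^{-1}\log|x|$, respectively $(4\pi|x|)^{-1}$, near $0$. Then $-\Delta g=\delta+\tilde g$ with $\tilde g$ smooth. A subscript $j$ on a function denotes translation by $j$. The space $Q$ consists of the functions $\psi=\phi+\sum_{j\in\tilde\Lambda}(q_j\psi)g_j$ with $\phi\in H^1_0(\Lambda)$ and $q\psi:=(q_j\psi)_j\in\ell^2(\tilde\Lambda)$. It is normed by $\|\phi\|_{H^1}^2+\|q\psi\|^2$, and
\[
\hh_\omega[\psi]=\|\nabla\phi\|^2+\sum_{j\in\tilde\Lambda}\Big(2\Re\big(\overline{q_j\psi}\,\langle\tilde g_j,\phi\rangle\big)+(\omega_j+\langle\tilde g,g\rangle)|q_j\psi|^2\Big).
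\]
Since $g\notin H^1$, compactness gives $|q_j\psi|^2\le\epsilon\|\chi_j\nabla\phi\|^2+C_\epsilon\|\chi_j\psi\|^2$ for all $\epsilon>0$. So $\hh_\omega$ is closed and semibounded, and its form norm is equivalent to the norm of $Q$, uniformly in $\Lambda$ and in bounded $\omega$. The associated operator is $H^\Lambda_\omega$. It acts as $-\Delta$ off $\Z^d$, with the conditions $\phi(j)=\omega_jq_j\psi$; see \cite{aghkh,teta}.

In every dimension, $R^\Lambda(z)$ maps $Q^*$ to $Q$ with norm at most $C(1+\|R^\Lambda(z)\|)$ for bounded $z$. With $q_k^*\in Q^*$ the functional defined by $q_k$, we set
\[
u^\Lambda_k(z):=R^\Lambda(z)q_k^*,\qquad G^\Lambda(j,k;z):=q_ju^\Lambda_k(z).
\]
The matrix $G^\Lambda$ is symmetric. For $d=2,3$ it is the matrix $K_\Lambda^{-1}$ of \cite{hkk2}.

We need two local identities. First, let $\varphi$ be smooth, bounded with its derivatives, and constant on each ball $|x-j|<1/4$. Then $\varphi$ preserves $Q$, and
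\begin{equation}\label{eq:comm}
[H^\Lambda_\omega,\varphi]\psi=-2\nabla\cdot(\psi\nabla\varphi)+\psi\Delta\varphi\quad\text{in }Q^*.
\end{equation}
Second, let $\zeta$ be real, compactly supported in the cell at $0$, and smooth away from $0$. Require that near $0$ it equal $|x|/2$ if $d=1$, and $1$ if $d=2,3$. Let $\tilde\zeta$ be the function $-\Delta\zeta$, computed away from $0$. Then $q\zeta_j=0$, and integration by parts gives $q_j^*=\tilde\zeta_j-H^\Lambda_\omega\zeta_j$. With $e_j(z):=\tilde\zeta_j-z\zeta_j$, it follows that
\begin{equation}\label{eq:ue}
u^\Lambda_k(z)=R^\Lambda(z)e_k(z)-\zeta_k,\qquad G^\Lambda(j,k;z)=\int e_j(z)\,u^\Lambda_k(z)\,dx .
\end{equation}
In particular, $|G^\Lambda(j,k)|\le C\|\chi_ju^\Lambda_k\|\le C\|\chi_jR^\Lambda\chi_k\|+C\delta_{jk}$.

\subsection{The reference operator}

\begin{lemma}\label{lem:gap}
For each $E\in\R\setminus\cC$ there is a $t\in\R$ such that $\dist(E,\sigma(H^\Lambda_t))$ is bounded below by a positive constant, uniformly over all cubes and $\Lambda=\R^d$.
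\end{lemma}

\begin{proof}
1. Let $d=1$. Since $\sin\sqrt E/\sqrt E\ne0$, we can choose $t$ with $|2\cos\sqrt E+t\sin\sqrt E/\sqrt E|>2$. Then $E\notin\sigma(H_t)$. Odd reflection extends an eigenfunction of $H_t^\Lambda$ to a bounded solution on $\R$, so $\sigma(H_t^\Lambda)\subset\sigma(H_t)$.

\noindent
2. Let $d=2,3$. Consider a single cell with Dirichlet or Neumann conditions, $X=D,N$. Let $\tau^X(E)$ be the regular part at $x=0$ of the free Green's function of the cell with pole at $0$. It increases between its poles and tends to $-\infty$ as $E\to-\infty$. Below $\pi^2$, the function $\tau^D$ has no pole, and the only pole of $\tau^N$ is $0$. In that range the eigenvalues of the cell with coupling $t$ are simple and are the solutions of $\tau^X(E)=t$. Call the eigenvalues $\lambda^X_1\le\lambda^X_2\le\cdots$.

We claim that $\lambda_1^D<E<\lambda_2^N$ for a suitable $t$. For $E\le0$, any $t<\tau^D(E)$ will do. For $0<E<\pi^2$ we need $\tau^N(E)<t<\tau^D(E)$. The free heat kernels of the cell at time $s$ and at the point $(0,0)$ are $\vartheta_3^d$ for $X=N$ and $\vartheta_2^d$ for $X=D$, where
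\[
\vartheta_2=\sum_{m\in\Z}e^{-\pi^2(2m+1)^2s},\quad\vartheta_3=\sum_{m\in\Z}e^{-4\pi^2m^2s},\quad\vartheta_4=\sum_{m\in\Z}(-1)^me^{-4\pi^2m^2s}.
\]
By the Laplace transform for $E<0$, and then by analytic continuation,
\[
\tau^N(E)-\tau^D(E)=-\frac1E+\int_0^\infty e^{Es}\big(\vartheta_3^d-\vartheta_2^d-1\big)\,ds,\qquad 0\ne E<\pi^2 .
\]
Jacobi's identity states that $\vartheta_3^4=\vartheta_2^4+\vartheta_4^4$, and the product formula gives $0<\vartheta_4<1$ \cite[Chapter 21]{ww}. As $d\le4$, we get $\vartheta_3^d\le\vartheta_2^d+\vartheta_4^d<\vartheta_2^d+1$. So $\tau^N(E)<\tau^D(E)$ for $0<E<\pi^2$, and the claim follows.

\noindent
3. By Dirichlet--Neumann bracketing, $H_t^\Lambda$ has at least $|\Lambda|$ eigenvalues in $(-\infty,\lambda_1^D]$ and at most $|\Lambda|$ in $(-\infty,\lambda_2^N)$. So it has none in $(\lambda^D_1,\lambda^N_2)$. The gap persists on $\R^d$, because monotone convergence of forms gives strong resolvent convergence as $\Lambda\uparrow\R^d$.
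\end{proof}

From now on we work near a fixed $E_0\notin\cC$, with $t$ given by Lemma \ref{lem:gap}. We let $U$ be a closed disc centered at $E_0$ inside the gap. If $E_0$ is in $\CL$ or $\CLD$, we take $U$ so small that \eqref{eq:loc} holds. We let $J\ni E_0$ be an open interval whose closure lies in the interior of $U$. Constants may depend on these choices, but not on $\Lambda$.

Let $R_t^\Lambda$, $w^\Lambda_k$, and $A^\Lambda$ denote the objects $R^\Lambda$, $u_k^\Lambda$, and $G^\Lambda$ for the operator $H_t^\Lambda$. By \eqref{eq:comm}, the Combes--Thomas argument applies with exponential weights that are constant near the lattice points. Together with \eqref{eq:ue}, it gives
\begin{equation}\label{eq:ct}
\|\chi_xR^\Lambda_t(z)\chi_y\|+\|\chi_xw^\Lambda_y(z)\|+|A^\Lambda(x,y;z)|\le Ce^{-c|x-y|},\qquad z\in U .
\end{equation}
Let $V$ be the diagonal matrix with entries $V_j=\omega_j-t$. Then $H^\Lambda_\omega=H^\Lambda_t+q^*Vq$, and the resolvent identity gives
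\begin{equation}\label{eq:res}
R^\Lambda=R_t^\Lambda-R_t^\Lambda q^*(V-VG^\Lambda V)qR_t^\Lambda,\qquad(1+A^\Lambda V)G^\Lambda=A^\Lambda .
\end{equation}
If $H^\Lambda_\omega\psi=E\psi$ with $E\in U$, then $\psi=-R^\Lambda_t(E)q^*Vq\psi$. Hence
\begin{equation}\label{eq:sample}
\|\chi_x\psi\|^2\le C\sum_{j\in\tilde\Lambda}e^{-c|x-j|}|q_j\psi|^2,\qquad\|\psi\|\le C\|q\psi\| .
\end{equation}

On $\R^d$, the matrix $A(E)$ is a convolution with the real analytic symbol $(t-\tau_E(\theta))^{-1}$, $\theta\in\R^d/2\pi\Z^d$. The function $\tau_E$ is known explicitly \cite[Part III]{aghkh}:
\[
\tau_E(\theta)=\begin{cases}2\sqrt E\,(\cos\theta-\cos\sqrt E)/\sin\sqrt E,&d=1,\\[2pt] c_d+\sum_{m\in\Z^d}\big[(|\theta+2\pi m|^2-E)^{-1}-(|2\pi m|^2+1)^{-1}\big],&d=2,3.\end{cases}
\]
The sum is taken over expanding centered cubes. For $d=2,3$ and $E<0$, the Fourier coefficient of $\tau_E$ at $j\neq0$ is the free Green's function $(-\Delta-E)^{-1}(0,j)$.

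An energy $E\in J$ belongs to $\sigma(H_s)$ if and only if $1+(s-t)A(E)$ is not invertible, that is, if and only if $s$ is a value of $\tau_E$. For every other $s\in\C$ we put $A_s:=(1+(s-t)A)^{-1}A$. This convolution has symbol $(s-\tau_E)^{-1}$ and an exponentially decaying kernel.

\begin{lemma}\label{lem:symbol}
If $E,E'\notin\cC$ and $\tau_{E'}=\tau_E(\cdot+\theta_0)$, then $E=E'$ and $\theta_0=0$.
\end{lemma}

\begin{proof}
For $d=1$, the function $\tau_E$ is a constant plus a nonzero multiple of $\cos\theta$. The square of the amplitude minus the square of the mean equals $4E$, and both assertions follow.

For $d=2,3$ and $0\le E<\pi^2$, the poles of $\tau_E$ form the sphere of radius $\sqrt E<\pi$ about $0$. This set determines its center and radius. There are no poles for $E<0$. If both energies are negative, we compare Fourier coefficients: the free Green's function is positive and strictly increasing in $E$.
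\end{proof}

\section{Finite-volume estimates at all noncritical energies}\label{sec:fv}

In this section we assume [H2]. We write
\[
\nu^\Lambda_x(I):=\Tr\chi_xP^\Lambda(I)\chi_x,\qquad X^\Lambda(I):=\Tr P^\Lambda(I)=\sum_{x\in\tilde\Lambda}\nu_x^\Lambda(I).
\]
By the rank one formula,
\begin{equation}\label{eq:gamma}
G^\Lambda(j,j;z)=\big(\omega_j-\gamma^\Lambda_j(z)\big)^{-1},
\end{equation}
where $\gamma_j^\Lambda$ does not depend on $\omega_j$. Neither does $u^\Lambda_j/G^\Lambda(j,j)$.

\subsection{Wegner and Minami estimates}

The next proof adapts the method of Combes, Germinet, and Klein \cite{cgk}, which is also used in \cite{hkk2}. We keep one factor $\E\{X^\Lambda(I)\}$ on the right of the Minami estimate, as in \cite{gk2}. This is what allows arbitrary $\kappa$.

\begin{prop}\label{prop:wm}
For every cube $\Lambda$, every $x\in\tilde\Lambda$, and every interval $I\subset U\cap\R$,
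\begin{align}
\E\{\nu^\Lambda_x(I)\}&\le C|I|^\kappa,\label{eq:wegner}\\
\E\{X^\Lambda(I)(X^\Lambda(I)-1)\}&\le C|\Lambda|\,|I|^\kappa\,\E\{X^\Lambda(I)\}.\label{eq:minami}
\end{align}
\end{prop}

\begin{proof}
1. {\it Spectral averaging.} Let $I$ have center $E$ and length $2\eta$, and put $z=E+i\eta$. By \eqref{eq:ue},
\[
\Im G^\Lambda(j,j;z)=\eta\|u_j^\Lambda\|^2\ge c\eta|G^\Lambda(j,j;z)|^2,
\]
so $\Im\gamma^\Lambda_j(z)\ge c\eta$. Let $\pi_j(I)$ be the sum of $|q_j\psi|^2$ over an orthonormal basis of eigenfunctions with eigenvalues in $I$. Then $\pi_j(I)\le2\eta\Im G^\Lambda(j,j;z)$. A dyadic decomposition and [H2] give $\int\Im(s-\gamma)^{-1}d\mu(s)\le C(\Im\gamma)^{\kappa-1}$. Hence
\begin{equation}\label{eq:ave}
\E_{\omega_j}\{\pi_j(I)\}\le C|I|^\kappa,
\end{equation}
uniformly in the other variables. Now \eqref{eq:wegner} follows from \eqref{eq:sample}.

\noindent
2. {\it Resampling.} Let $X_j'$ be the value of $X^\Lambda(I)$ after $\omega_j$ is replaced by an independent copy. The two forms are ordered and agree on $\ker q_j$, so $X^\Lambda(I)-1\le X_j'$ by the min-max principle. By \eqref{eq:sample}, $X^\Lambda(I)\le C\sum_j\pi_j(I)$. Therefore
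\[
X^\Lambda(I)(X^\Lambda(I)-1)\le C\sum_j\pi_j(I)X_j' .
\]
The factor $X'_j$ is independent of $\omega_j$ and has the law of $X^\Lambda(I)$. So \eqref{eq:ave} gives \eqref{eq:minami}.
\end{proof}

Summing \eqref{eq:minami} over fine partitions of $J$ shows that the eigenvalues in $J$ are almost surely simple. From \eqref{eq:wegner} we get
\begin{equation}\label{eq:wegner2}
\Pp\{\|R^\Lambda(E)\|\ge\lambda\}\le C|\Lambda|\lambda^{-\kappa},\qquad E\in J .
\end{equation}

\subsection{Localization estimates}

\begin{lemma}\label{lem:local}
Let $E_0\in\CL$ and $\Lambda=\R^d$, or let $E_0\in\CLD$ and let $\Lambda$ be a cube. Let $\Lambda'\subset\Lambda$ be a cube, $x\in\tilde\Lambda'$, and $r=\dist(x,\Lambda\setminus\Lambda')$. Then for all $p>0$, all $z\in U\setminus\R$, and all intervals $I\subset J$,
\begin{align}
\E\{\|u^\Lambda_x(z)-u^{\Lambda'}_x(z)\|\}&\le C_p|\Im z|^{-2}r^{-p},\label{eq:locu}\\
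\E\{|\nu^\Lambda_x(I)-\nu^{\Lambda'}_x(I)|\}&\le C_pr^{-p}.\label{eq:locnu}
\end{align}
\end{lemma}

\begin{proof}
1. Take a smooth cut-off $\varphi$ that vanishes near $\Lambda\setminus\Lambda'$ and equals $1$ at distance at least $1/4$ from that set. Then $\varphi u_x^\Lambda-u_x^{\Lambda'}=R^{\Lambda'}[H_\omega,\varphi]u^\Lambda_x$. By \eqref{eq:comm},
\[
\|u^\Lambda_x-u^{\Lambda'}_x\|\le C(1+\|R^{\Lambda'}\|)\sum_{|y-x|\ge r-2}\|\chi_yu^\Lambda_x\| .
\]
With \eqref{eq:ue} and \eqref{eq:loc}, this gives \eqref{eq:locu}. With \eqref{eq:ct}, the same inequality gives $\|w^\Lambda_x-w^{\Lambda'}_x\|\le Ce^{-cr}$.

\noindent
2. Let $f$ be smooth and supported in a fixed compact interval in the interior of $U$. It has an almost analytic extension $\tilde f$, supported in $U$, with $|\bar\partial\tilde f|\le C\|f\|_{C^3}|\Im z|^2$. Insert \eqref{eq:res} into the Helffer--Sj\"ostrand formula. The terms that are analytic in $U$ drop out, and we obtain
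\[
\int f\,d\nu_x^\Lambda=\frac1\pi\int\bar\partial\tilde f(z)\sum_{j,k}V_jV_kG^\Lambda(j,k;z)\Big(\int\chi_xw^\Lambda_j(z)w^\Lambda_k(z)\Big)\,d^2z .
\]
The same formula holds for $\Lambda'$. By \eqref{eq:ct} and the bound $|G|\le C|\Im z|^{-1}$, the terms with $j$ or $k$ farther than $r/2$ from $x$ contribute $O(\|f\|_{C^3}e^{-cr})$. We compare the remaining terms by step 1 and \eqref{eq:ue}. The result is
\[
\E\Big\{\Big|\int f\,d\nu_x^\Lambda-\int f\,d\nu_x^{\Lambda'}\Big|\Big\}\le C_p\|f\|_{C^3}r^{-p}.
\]
Letting $\Lambda'\uparrow\R^d$ shows that \eqref{eq:wegner} also holds on $\R^d$ for intervals in the interior of $U$.

\noindent
3. Choose $f$ between the characteristic functions of $I$ and $I+[-\delta,\delta]$, with $\|f\|_{C^3}\le C\delta^{-3}$. The left side of \eqref{eq:locnu} is then at most $C\delta^\kappa+C_{p'}\delta^{-3}r^{-p'}$ for every $p'$. For large $r$, take $\delta=r^{-p/\kappa}$ and $p'$ large. For bounded $r$, use \eqref{eq:wegner}.
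\end{proof}

We call a site $k$ \emph{deep} in $\Lambda_L$ if $\dist(k,\R^d\setminus\Lambda_L)\ge\sqrt L$. Only $O(L^{d-1/2})$ sites of $\Lambda_L$ are not deep.

\begin{lemma}\label{lem:real}
Assume {\rm[H1]} and $E_0\in\CL$. For each $E\in J$, the vectors $u_k(E+i\eta)$ converge in probability to a vector $u_k(E)\in L^2(\R^d)$ as $\eta\downarrow0$, and $\E\{\|u_k(E)\|^\beta\}<\infty$ for some $\beta\in(0,1)$. If $E_L\to E$ and $0$ is deep in $\Lambda_L$, then $u_0^{\Lambda_L}(E_L)\to u_0(E)$ in probability.
\end{lemma}

\begin{proof}
Let $k$ be deep in $\Lambda=\Lambda_L$, and let $K=2d+3$. By \eqref{eq:wegner2}, $\|R^\Lambda(E)\|\le L^{d+1}$ outside an event of probability $C/L$. In that case $\|u_k^\Lambda(E)-u_k^\Lambda(E+i\eta)\|\le C\eta L^{2d+2}$. Combining this with \eqref{eq:locu}, we get
\[
\Pp\{\|u^\Lambda_k(E)-u_k(E+i\eta)\|\ge C/L\}\le C/L,\qquad L^{-2K}\le\eta\le L^{-K}.
\]
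Apply this to the cubes of side $3^m$ centered at $k$, and sum over $m$. We find that the limit $u_k(E)$ exists, and that
\begin{equation}\label{eq:real}
\Pp\{\|u^{\Lambda_L}_k(E)-u_k(E)\|\ge C/L\}\le C/L
\end{equation}
whenever $k$ is deep in $\Lambda_L$, uniformly in $E\in J$. Taking $L\approx\lambda^{1/(d+1)}$ and using \eqref{eq:wegner2} gives $\Pp\{\|u_k(E)\|\ge\lambda\}\le C\lambda^{-1/(d+1)}$, and hence the moment bound.

By \eqref{eq:real}, it suffices for the last assertion to replace $\Lambda_L$ by a large fixed cube $\Lambda'$. Almost surely $E\notin\sigma(H^{\Lambda'}_\omega)$, and then $u_0^{\Lambda'}$ is continuous at $E$.
\end{proof}

\section{The density of states: continuity, positivity, and decorrelation}\label{sec:dos}

In this section we assume [H1], and all energies lie in $\CL$. We fix a bounded Borel version of $h$ that vanishes off $\supp\mu$.

\subsection{The Green's function at real energies}

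Define $G=G(E)$ from the vectors $u_k(E)$ by \eqref{eq:ue}. It is a symmetric, translation covariant random matrix with columns $G\delta_k\in\ell^2(\Z^d)$. By the moment bound of Lemma \ref{lem:real}, almost surely
\begin{equation}\label{eq:temper}
\sum_ke^{-c|k|}\|G\delta_k\|<\infty\quad\text{for all }c>0 .
\end{equation}
Let $\eta\downarrow0$ in \eqref{eq:res} and multiply by $(1+(s-t)A)^{-1}$. For each $s\in\C$ that is not a value of $\tau_E$, we get almost surely
\begin{equation}\label{eq:Gs}
\big(1+A_s(\omega-s)\big)G\delta_k=A_s\delta_k,\qquad k\in\Z^d .
\end{equation}

Let $B\subset\Z^d$ be finite. Let $\omega'$ arise from $\omega$ by resampling the variables in $B$, and let $W$ be the diagonal matrix $\omega'-\omega$ on $B$. The resolvent identity $G(\omega')=G(\omega)-G(\omega)WG(\omega')$ also passes to the limit. It implies that $1+G_BW$ is invertible, where $G_B$ is the restriction of $G(\omega)$ to $B\times B$, and that
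\begin{equation}\label{eq:krein}
G(\omega')=G-G_{\cdot B}W(1+G_BW)^{-1}G_{B\cdot}\quad\text{almost surely.}
\end{equation}
So, with the variables outside $B$ fixed, each entry of $G$ agrees almost everywhere with a rational function of the variables in $B$. It is a M\"obius function of each single variable, and
\begin{equation}\label{eq:der}
\partial_lG(j,k)=-G(j,l)G(l,k),\qquad\partial_l:=\partial/\partial\omega_l .
\end{equation}

\begin{lemma}\label{lem:nondeg}
Let $E\ne E'$ be in $\CL$. Almost surely, $G(j,k;E)\ne0$ for all $j,k$, and $G(0,0;E)\ne G(0,0;E')$.
\end{lemma}

\begin{proof}
Write $G=G(E)$ and $G'=G(E')$. In step 1 we allow $E=E'$.

\noindent
1. {\it Rigidity.} We show that the following holds almost surely: if $G'=DGD$ for a diagonal matrix $D$ with entries $\pm1$, then $E=E'$ and $D=\pm1$.

Put $K=A_i(E)$, $K'=A_i(E')$, and $Y=\omega-i$. By \eqref{eq:Gs}, we have $G=K(1-YG)$, and also $G=DK'D(1-YG)$. Hence $(K-DK'D)(1-YG)=0$. The transpose of \eqref{eq:Gs} is $G(1+YK)=K$, so $(1-YG)(1+YK)=1$. The triple product converges absolutely by \eqref{eq:temper}, and so $K=DK'D$. In terms of convolution kernels,
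\[
K'(k)=D_{j+k}D_jK(k)\quad\text{for all }j,k .
\]
The support of $K$ generates the group $\Z^d$. Otherwise $\tau_E$ would have a nonzero period, contrary to Lemma \ref{lem:symbol}. Thus $D_{j+k}D_j$ is independent of $j$ for every $k$, which means that $D_j=D_0e^{i\theta_0\cdot j}$ for some $\theta_0$. Then $\tau_{E'}=\tau_E(\cdot+\theta_0)$, and Lemma \ref{lem:symbol} proves the claim.

\noindent
2. {\it Vanishing of derivatives.} Let $\Phi$ be a polynomial in finitely many entries of $G$ and $G'$. As a function of $\omega_l$ it is rational, so it vanishes identically or at finitely many points. Hence $\partial_l\Phi=0$ almost surely on the event $\{\Phi=0\}$. By \eqref{eq:der}, $\partial_l\Phi$ is again such a polynomial, so this can be iterated.

\noindent
3. Take $\Phi=G(j,k)$. Almost surely, $G(j,k)=0$ implies $G(j,l)G(l,k)=0$ for all $l$. For $j=k$ this would give $G\delta_j=0$, and so $A\delta_j=0$, which is false. Therefore $G(j,k)\ne0$ defines an equivalence relation on $\Z^d$. Let $D$ be $1$ on one class and $-1$ elsewhere. Then $G=DGD$, and step 1 shows that there is only one class.

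\noindent
4. Take $\Phi=G(0,0)-G'(0,0)$. On $\{\Phi=0\}$, the first derivatives give $G'(0,k)=D_kG(0,k)$ with $D_k=\pm1$. The second derivatives give
\[
G'(0,k)G'(0,l)G'(l,k)=G(0,k)G(0,l)G(l,k).
\]
By step 3, it follows that $G'=DGD$. By step 1, the event $\{\Phi=0\}$ has probability zero.
\end{proof}

\subsection{Continuity of the DOS}

For a cube $\Lambda$ and real $E$, put $\rho_j^\Lambda(E):=\|u^\Lambda_j(E)\|^2/\|qu_j^\Lambda(E)\|^2$. Let $\omega^{j,E}$ be the configuration $\omega$ with $\omega_j$ replaced by $\gamma_j^\Lambda(E)$. Then $u^\Lambda_j(E)$ is an eigenfunction for $\omega^{j,E}$ with eigenvalue $E$. So \eqref{eq:sample} gives
\begin{equation}\label{eq:bdd}
0\le h(\gamma^\Lambda_j(E))\,\rho^\Lambda_j(E)\le C,\qquad E\in J .
\end{equation}
The product is understood to be $0$ when $\gamma_j^\Lambda(E)=\infty$. The following identity is an exact form of Wegner's one-site averaging \cite{wegner}.

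\begin{lemma}\label{lem:kr}
For every cube $\Lambda$, interval $I\subset J$, and measurable $\Phi\ge0$,
\[
\E\{X^\Lambda(I)\Phi(\omega)\}=\sum_{j\in\tilde\Lambda}\int_I\E\big\{h(\gamma^\Lambda_j(E))\,\rho_j^\Lambda(E)\,\Phi(\omega^{j,E})\big\}\,dE .
\]
\end{lemma}

\begin{proof}
Almost surely the eigenvalues in $I$ are simple, and $X^\Lambda(I)=\sum_j\sum_\psi|q_j\psi|^2/\|q\psi\|^2$. The inner sum runs over the normalized eigenfunctions with eigenvalue in $I$.

Fix $j$ and all variables except $\omega_j$, and put $v=u_j^\Lambda/G^\Lambda(j,j)$. By \eqref{eq:gamma}, the eigenvalues with $q_j\psi\neq0$ are the solutions of $\gamma^\Lambda_j(E)=\omega_j$. Comparing residues at such a solution gives $v(E)=\psi/q_j\psi$ and $(\gamma^\Lambda_j)'(E)=\|v(E)\|^2$. So the corresponding term equals $\|qv(E)\|^{-2}$. In the integral over $\omega_j$, substitute $\omega_j=\gamma_j^\Lambda(E)$ on each interval between poles. The Jacobian turns $\|qv\|^{-2}$ into $\rho^\Lambda_j$.
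\end{proof}

In infinite volume we put $\gamma:=\omega_0-1/G(0,0)$ and $\rho:=\|u_0\|^2/\|G\delta_0\|^2$. By Lemma \ref{lem:nondeg}, both are almost surely finite, and $\rho>0$.

\begin{prop}\label{prop:cont}
On $\CL$, the measure $\nu$ has the continuous density
\begin{equation}\label{eq:n}
n(E)=\E\{h(\gamma(E))\,\rho(E)\}.
\end{equation}
\end{prop}

\begin{proof}
1. Let $E_L\to E$ in $J$, and let $0$ be deep in $\Lambda_L$. Write $\gamma_L=\gamma^{\Lambda_L}_0(E_L)$ and $\rho_L=\rho_0^{\Lambda_L}(E_L)$. Fix a site $k\ne0$ and put $v_L=G^{\Lambda_L}(0,k;E_L)/G^{\Lambda_L}(0,0;E_L)$. By Lemmas \ref{lem:real} and \ref{lem:nondeg}, $(\gamma_L,\rho_L,v_L)$ converges in probability to $(\gamma,\rho,v)$, where $v\ne0$ almost surely.

\noindent
2. As a function of $\omega_k$, the quantity $\gamma_L$ is a M\"obius map with derivative $-v_L^2$. Hence, for every Borel set $Z\subset\R$ and every $\epsilon>0$,
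\[
\Pp\{\gamma_L\in Z\}\le\|h\|_\infty\epsilon^{-2}|Z|+\Pp\{|v_L|<\epsilon\}.
\]
The same holds for $\gamma$ and $v$. By Lusin's theorem, $h$ agrees with a continuous function outside a set $Z$ with $|Z|\le\epsilon^3$. Letting $L\to\infty$ and then $\epsilon\to0$, we conclude that $h(\gamma_L)\to h(\gamma)$ in probability. By \eqref{eq:bdd}, $\E\{h(\gamma_L)\rho_L\}$ converges to the right side of \eqref{eq:n}.

\noindent
3. The sequences in step 1 were arbitrary. So the right side of \eqref{eq:n} is continuous, and $\E\{h(\gamma_j^{\Lambda_L})\rho^{\Lambda_L}_j\}$ converges to it locally uniformly in $E$ and uniformly over the deep sites $j$. By \eqref{eq:wegner} and \eqref{eq:locnu}, $\nu(I)=\lim L^{-d}\,\E\{X^{\Lambda_L}(I)\}$. Lemma \ref{lem:kr} with $\Phi=1$ completes the proof.
\end{proof}

\subsection{Positivity of the DOS}

\begin{prop}\label{prop:pos}
Let $\supp\mu=[a,b]$ and $E\in\CL$. Then $n(E)>0$ if and only if $E\in\sigma(H_s)$ for some $s\in(a,b)$.
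\end{prop}

\begin{proof}
We may assume $h(a)=h(b)=0$. By \eqref{eq:n}, $n(E)>0$ if and only if $\Pp\{h(\gamma)>0\}>0$.

\noindent
1. {\it Necessity.} Suppose that $\tau_E$ takes no value in $(a,b)$, and let $s=(a+b)/2$. Then $\|A_s\|\le2/(b-a)$. By \eqref{eq:Gs}, the nonzero vector $v=G\delta_0$ solves $v=-A_s(\omega^*-s)v$, where $\omega^*$ is $\omega$ with $\omega_0$ replaced by $\gamma$. If $\gamma\in(a,b)$, then almost surely $|\omega_j^*-s|<(b-a)/2$ for all $j$, and we get $\|v\|<\|v\|$. So $h(\gamma)=0$ almost surely.

In the remaining steps, $E\in\sigma(H_s)$ with $s\in(a,b)$. Note that $s\ne t$.

\noindent
2. {\it A lower bound on $G$.} Let $\Theta$ be the diagonal matrix with $\Theta_j=\dist(\omega_j,\{a,b\})$. We claim that for some finite $B$,
\begin{equation}\label{eq:big}
\Pp\{\|\Theta^{1/2}G_B\Theta^{1/2}\|>1\}>0 .
\end{equation}
Suppose not. Then in particular $|G(j,k)|\le(\Theta_j\Theta_k)^{-1/2}$ almost surely. Given a small $\epsilon>0$, choose a real, finitely supported unit vector $y$ with $\|(1+(s-t)A)y\|\le\epsilon$. Then $|s-t|\,|\langle y,Ay\rangle|\ge1-\epsilon$. On the other hand, \eqref{eq:Gs} at the value $t$ gives
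\[
\langle y,Ay\rangle=\langle y',Gy\rangle,\qquad y':=(1+VA)y=(1+(s-t)A)y+(\omega-s)Ay .
\]
Take a finite $B\supset\supp y$ and condition on the event that $|\omega_j-s|\le\epsilon$ for all $j\in B$. This event has positive probability. On it, $\|G_B\|\le C$ with $C$ independent of $B$ and $\epsilon$. So the sites in $B$ contribute at most $C\epsilon$ to $\langle y',Gy\rangle$. The other sites contribute at most $C_y\sum_{j\notin B}e^{-c|j|}\Theta_j^{-1/2}$. Since $h$ is bounded, $\E\{\Theta_j^{-1/2}\}<\infty$, so the conditional expectation of this sum tends to $0$ as $B\uparrow\Z^d$. Hence $1-\epsilon\le C\epsilon$, a contradiction.

\noindent
3. {\it The variable $\gamma$ enters $(a,b)$.} Consider the polynomial
\[
\Pi(\omega'):=\det\big(1+G_B(\omega)(\omega'-\omega)\big),\qquad\omega'\in\R^B .
\]
On the event in \eqref{eq:big}, it vanishes at $\omega'=\omega+\lambda\Theta$ for some $|\lambda|<1$, and this point lies in $(a,b)^B$. The polynomial is affine in each variable, hence harmonic, and $\Pi(\omega)=1$. By the maximum principle, it takes both signs in $(a,b)^B$.

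Thus $\Pi$ has opposite signs at two independent resamplings of the variables in $B$, with positive probability. Pass from one to the other by changing one coordinate at a time. For some $j\in B$ and one of the intermediate configurations $\omega'$, the affine function $\omega_j'\mapsto\Pi(\omega')$ has a zero in $(a,b)$ with positive probability. By \eqref{eq:krein}, $\partial_j\Pi/\Pi=G(j,j)(\omega')$, so this zero is $\omega_j'-1/G(j,j)(\omega')$. The configuration $\omega'$ has the same law as $\omega$. By covariance, $\Pp\{\gamma\in(a,b)\}>0$.

\noindent
4. {\it A Steinhaus argument.} Let $S=\{h>0\}$, and fix two distinct sites $k,l\ne0$. Given the other variables, $\gamma=f(\omega_k,\omega_l)$ with $f$ rational. Both partial derivatives of $f$ are almost surely nonzero, by \eqref{eq:der} and Lemma \ref{lem:nondeg}. By step 3, for a set of the other variables of positive probability, there are Lebesgue density points $x_0,y_0$ of $S$ at which $f$ is regular, both derivatives are nonzero, and $s_0:=f(x_0,y_0)\in(a,b)$.

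Near $(x_0,y_0)$, the level sets $f=s'$ are graphs $y=Y(x,s')$, with $|\partial_xY|$ and $|\partial_{s'}Y|$ bounded above and below. For small $\delta$ and all $|s'-s_0|\le\delta$, the density property shows that
\[
\{x\in S\,|\,|x-x_0|\le\delta,\ Y(x,s')\in S\}
\]
has measure at least $\delta$. Also $\int_{s_0-\delta}^{s_0+\delta}h>0$, because $s_0\in\supp\mu$. Changing variables from $(x,y)$ to $(x,s')$ gives $\iint h(f(x,y))h(x)h(y)\,dx\,dy>0$. Hence $\Pp\{h(\gamma)>0\}>0$.
\end{proof}

\subsection{Decorrelation of distinct energies}

As Klopp observed \cite{klopp}, a bound of order $o((\ell/L)^d)$ in the next statement is all that independence requires.

\begin{prop}\label{prop:decor}
Let $E_1\ne E_2$ be in $\CL$, let $M>0$, and put $I_i=E_i+[-M,M]L^{-d}$. If $\ell\to\infty$ and $\ell/L\to0$, then
\[
\Pp\{X^{\Lambda_\ell}(I_1)\ge1\text{ and }X^{\Lambda_\ell}(I_2)\ge1\}=o\big((\ell/L)^d\big).
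\]
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda_\ell$. Apply Lemma \ref{lem:kr} to $I_1$, with $\Phi$ the indicator of $\{X^\Lambda(I_2)\ge1\}$. By \eqref{eq:bdd}, the sites that are not deep in $\Lambda$ contribute $o((\ell/L)^d)$. It therefore suffices to show that $\Pp\{\Phi(\omega^{j,E})=1\}\to0$ along any sequence of deep sites $j$ and energies $E\in I_1$. By translation we may take $j=0$.

In passing from $\omega$ to $\omega^{0,E}$, the coupling at $0$ changes by $-1/G^\Lambda(0,0;E)$. So the rank one formula gives
\[
\|(H^\Lambda_{\omega^{0,E}}-E_2)^{-1}\|\le\|R^\Lambda(E_2)\|+\frac{\|u_0^\Lambda(E_2)\|^2}{|G^\Lambda(0,0;E_2)-G^\Lambda(0,0;E)|}.
\]
If $\Phi(\omega^{0,E})=1$, the left side is at least $L^d/M$. By \eqref{eq:wegner2}, the first term on the right exceeds $L^d/(2M)$ with probability $O((\ell/L)^d)$. By Lemmas \ref{lem:real} and \ref{lem:nondeg}, the second term converges in probability to a finite random variable.
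\end{proof}

\section{Local eigenvalue statistics: approximation by an independent array}\label{sec:array}

Assume [H2] and $E_0\in\CL$. Put $\ell=\lfloor L^{\kappa/2}\rfloor$, and place $\lfloor L/\ell\rfloor^d$ disjoint cubes $\Lambda^\alpha$ of side $\ell$ inside $\Lambda_L$. The counting measures $X_\alpha:=X^{\Lambda^\alpha}$ are independent.

\begin{prop}\label{prop:array}
Let $\cI_L\subset J$ be intervals of length $O(L^{-d})$. Suppose that
\begin{equation}\label{eq:hyp}
\E\{\nu^\Lambda_x(\cI_L)\}\le CL^{-d+\kappa/8}
\end{equation}
for all cubes $\Lambda$ of side $\ell$ or $L$ and all $x\in\tilde\Lambda$. Then, for any intervals $I_L\subset\cI_L$, as $L\to\infty$,
\begin{gather}
\E\Big\{\Big|X^{\Lambda_L}(I_L)-\sum_\alpha X_\alpha(I_L)\Big|\Big\}\to0,\qquad\sum_\alpha\E\{X_\alpha(I_L)\}-L^d\nu(I_L)\to0,\label{eq:arr1}\\
\max_\alpha\E\{X_\alpha(\cI_L)\}\to0,\qquad\sum_\alpha\E\{X_\alpha(\cI_L)(X_\alpha(\cI_L)-1)\}\to0 .\label{eq:arr2}
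\end{gather}
\end{prop}

\begin{proof}
1. Call $x$ an inner site if it lies in some $\Lambda^\alpha$, at distance at least $L^{\kappa/4}$ from its boundary. For such $x$, \eqref{eq:locnu} shows that $\nu_x^{\Lambda_L}(I_L)$ and $\nu_x^{\Lambda^\alpha}(I_L)$ both differ from $\nu_x(I_L)$ by $O(L^{-d-1})$ in $L^1(\Pp)$. Moreover $\E\{\nu_x(I_L)\}=\nu(I_L)$. In particular, $\nu(I_L)\le CL^{-d+\kappa/8}$.

There are $O(L^{d-\kappa/4})$ other sites in $\Lambda_L$. By \eqref{eq:hyp}, they contribute $O(L^{-\kappa/8})$ to each term in \eqref{eq:arr1}. This proves \eqref{eq:arr1}.

\noindent
2. By \eqref{eq:hyp}, $\E\{X_\alpha(\cI_L)\}\le C\ell^dL^{-d+\kappa/8}\to0$. By \eqref{eq:minami}, the sum in \eqref{eq:arr2} is at most
\[
C\ell^dL^{-d\kappa}\sum_\alpha\E\{X_\alpha(\cI_L)\}\le CL^{-d\kappa/2+\kappa/8},
\]
which tends to $0$.
\end{proof}

We combine this with the Poisson limit theorem in the following form \cite[Chapter 11]{dvj}. Let $Y_\alpha$ be independent random vectors with nonnegative integer entries, and let $|Y_\alpha|$ be the sum of the entries. Suppose that
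\[
\max_\alpha\Pp\{Y_\alpha\ne0\}\to0,\qquad\sum_\alpha\Pp\{|Y_\alpha|\ge2\}\to0,\qquad\sum_\alpha\Pp\{Y_\alpha=\delta_i\}\to c_i,
\]
where $\delta_i$ is the $i$th unit vector. Then $\sum_\alpha Y_\alpha$ converges in law to a vector of independent Poisson variables with means $c_i$.

Now let $I_L^1,I_L^2,\dots$ be finitely many disjoint subintervals of $\cI_L$ with $L^d\nu(I^i_L)\to c_i$, and take $Y_\alpha=(X_\alpha(I_L^i))_i$. By \eqref{eq:arr1} and \eqref{eq:arr2}, the three conditions hold. Hence
\begin{equation}\label{eq:poisson}
\big(X^{\Lambda_L}(I^i_L)\big)_i\ \text{ converges in law to independent Poisson variables with means }c_i .
\end{equation}
Convergence of the counts in disjoint bounded intervals implies weak convergence of point processes \cite[Chapter 11]{dvj}.

\section{Conclusion of the proofs of Theorems \ref{thm:main1} and \ref{thm:main2}}\label{sec:concl}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
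1. Part (i) is Proposition \ref{prop:cont}.

\noindent
2. For (ii), apply Proposition \ref{prop:array} with $\kappa=1$ to each window $E_i+[-M,M]L^{-d}$. The hypothesis \eqref{eq:hyp} follows from \eqref{eq:wegner}. For a bounded interval $I$, continuity of $n$ gives
\[
L^d\nu(E_i+L^{-d}I)\to n(E_i)|I| .
\]
Form the vector $Y_\alpha$ from disjoint subintervals of all $m$ windows. The event $|Y_\alpha|\ge2$ requires two eigenvalues in one window, or eigenvalues in two different windows. Summed over $\alpha$, the probability of the first alternative tends to $0$ by \eqref{eq:arr2}, and that of the second by Proposition \ref{prop:decor}. So \eqref{eq:poisson} holds jointly for all the windows.

\noindent
3. The equivalence in (iii) is Proposition \ref{prop:pos}. For the last assertion, suppose that $E\notin\cC$ and that $\tau_E$ takes no value in $[a,b]$. For $s=(a+b)/2$ we then have $\|A_s(\omega-s)\|<1$. So $1+A_s(\omega-s)$ is invertible, and $E\notin\Sigma$.

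Thus $\Sigma\setminus\cC$ is covered by the intervals $B_m$, where $B_m$ is the range of the $m$th Floquet eigenvalue of $H_s$ over all quasimomenta and all $s\in[a,b]$. By continuity and connectedness, every interior point of $B_m$ is attained with $s\in(a,b)$. So on $\Sigma\cap\CL$ the function $n$ can vanish only at endpoints of the $B_m$. These form a discrete set, because $\min B_m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Countably many intervals $J$ cover $\CLD$, so we fix one of them. Let $T=N$ in case (i), and let $T$ be the identity in case (ii). The function $T$ is nondecreasing, and it is continuous on $J$ by \eqref{eq:wegner}. For $y\in T(J)$ and $M>0$, put
\[
\cI_L=T^{-1}\big([y-ML^{-d},y+ML^{-d}]\big).
\]

\noindent
1. The generalized inverse of $T$ is monotone, so it is differentiable almost everywhere. Hence, for almost every $y$ and all $M$, the set $\cI_L$ is an interval of length $O(L^{-d})$, contained in $J$ for large $L$.

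\noindent
2. Put $r_m=\lfloor2^{m\kappa/(16d)}\rfloor$. Let $\varrho_m$ be the image under $T$ of the measure $\E\{X^{\Lambda_{r_m}}(\cdot)\}$ on $J$. By \eqref{eq:wegner}, its total mass is at most $C2^{m\kappa/16}$. By Fubini's theorem and Chebyshev's inequality, the set of $y$ with
\[
\varrho_m\big([y-m2^{-md},y+m2^{-md}]\big)>2^{-md+m\kappa/8}
\]
has measure at most $Cm2^{-m\kappa/16}$. By the Borel--Cantelli lemma, almost every $y$ lies in only finitely many of these sets.

\noindent
3. Fix such a $y$, and let $2^m\le L<2^{m+1}$ with $m$ large. Let $\Lambda$ have side $\ell$ or $L$, and let $x\in\tilde\Lambda$. There is a cube $\Lambda'\subset\Lambda$ of side $r_m$ that contains $x$ and satisfies $\dist(x,\Lambda\setminus\Lambda')\ge r_m/3$. By \eqref{eq:locnu} and step 2,
\[
\E\{\nu^\Lambda_x(\cI_L)\}\le\E\{X^{\Lambda'}(\cI_L)\}+O(L^{-d})\le CL^{-d+\kappa/8}.
\]
This is \eqref{eq:hyp}, so \eqref{eq:poisson} applies.

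\noindent
4. In case (i), the intervals $I_L=N^{-1}(y+L^{-d}I)$ satisfy $L^d\nu(I_L)=|I|$. Moreover $N$ carries $\nu$ to Lebesgue measure, so the exceptional $y$ correspond to a $\nu$-null set of energies. In case (ii), $L^d\nu(y+L^{-d}I)\to N'(y)|I|$ at every point where $N$ is differentiable.
\end{proof}

\section{Appendix: The extent of the localization regime}\label{sec:region}

\begin{lemma}\label{lem:fm}
Let $E_0\notin\cC$. Suppose that for some $\beta\in(0,1)$,
\begin{equation}\label{eq:fm}
\E\{|G^\Lambda(j,k;z)|^\beta\}\le Ce^{-c|j-k|}
\end{equation}
for all cubes $\Lambda$, all $j,k\in\tilde\Lambda$, and all nonreal $z$ near $E_0$. Then $E_0\in\CLD$.
\end{lemma}

\begin{proof}
Since $|G^\Lambda(j,k;z)|\le C|\Im z|^{-1}$, we get $\E\{|G^\Lambda(j,k;z)|\}\le C|\Im z|^{-1}e^{-c|j-k|}$. Now \eqref{eq:res} and \eqref{eq:ct} give \eqref{eq:loc} for cubes. Strong resolvent convergence and Fatou's lemma give it for $\R^d$.
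\end{proof}

For $d=2,3$ and $E_0<\tilde E_0$, the bound \eqref{eq:fm} is \cite[Proposition 3.1]{hkk2}. So the interval $(-\infty,\tilde E_0)$ is contained in $\CLD$. For $d=1$ this is part of Theorem \ref{thm:main3}(ii).

\begin{proof}[Proof of Theorem \ref{thm:main3}]
1. {\it Critical energies.} For $E\in\cC$, put $\psi=\sin(\sqrt E\,x)$ if $d=1$, and
\[
\psi=\sin(\pi x_1)\cos\big(\sqrt{E-\pi^2}\,x_2\big)\quad\text{if }d=2,3 .
\]
This bounded function solves $-\Delta\psi=E\psi$ and vanishes on $\Z^d$. So for smooth compactly supported $\varphi$, the function $\varphi\psi$ lies in the domain of every $H_\omega$, and $(H_\omega-E)\varphi\psi=[-\Delta,\varphi]\psi$.

Suppose that $E\in\CL$. We may assume that $E$ is almost surely not an eigenvalue. For $d=2,3$, this is because $\CL$ is open and only countably many energies are eigenvalues with positive probability. For $d=1$, every solution at the energy $E$ has constant modulus on $\Z$. So an eigenfunction would vanish on $\Z$ and solve the free equation, which is impossible.

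Let $z=E+i\eta$, and let $\varphi=\varphi_0(\cdot/r)$ with $\varphi_0=1$ near $0$. For large $r$,
\[
\chi_0\psi=\chi_0R(z)[-\Delta,\varphi]\psi-i\eta\,\chi_0R(z)\varphi\psi .
\]
Let $r\to\infty$. By \eqref{eq:loc}, we get $\|\chi_0\psi\|\le\sum_y\E\{\|\eta\chi_0R(z)\chi_y\psi\|\}$. As $\eta\to0$, each term tends to $0$, since $E$ is not an eigenvalue. The terms are dominated by $C_p(1+|y|)^{-p}$. Hence $\chi_0\psi=0$, which is false. This proves (i).

For $d=1$, take $\varphi$ to be a bump function dilated to fill $\Lambda_L$. Then $\|(H_\omega^{\Lambda_L}-E)\varphi\psi\|\le CL^{-1}\|\varphi\psi\|$. So $\xi_E^L([-C,C])\ge1$ for every $\omega$ and all large $L$. Every limit point almost surely has a point in $[-C,C]$, so it is not Poisson.

\noindent
2. {\it Dimension one.} Localization off $\cC$ is classical \cite{dss}. We verify \eqref{eq:fm} by the method of \cite[Section 4]{hss}. Let $E_0\notin\cC$, and let $\psi$ be a nontrivial solution at the energy $z$ that vanishes at the left endpoint of $\Lambda$, continued freely to the left. The vectors $\Psi_l=(\psi(l),\psi(l-1))$ are nonzero for $z$ near $E_0$, depend only on the $\omega_i$ with $i<l$, and satisfy
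\[
\Psi_{l+1}=T_l\Psi_l,\qquad T_l=\begin{pmatrix}2\cos\sqrt z+\omega_l\sin\sqrt z/\sqrt z&-1\\1&0\end{pmatrix}.
\]
At $z=E_0$, these are the transfer matrices of a lattice Anderson model with a bounded, nonconstant potential. By \cite[Lemma 5.1]{ckm}, there is a $\beta>0$ such that $\E\{\|T_m\cdots T_1v\|^{-\beta}\}$ decays exponentially in $m$, uniformly over real unit vectors $v$. By Jensen's inequality we may take $\beta<\kappa$. Splitting $v$ into real and imaginary parts extends the bound to complex $v$. By continuity there is an $m$ such that this expectation is at most $1/2$, for all complex unit vectors $v$ and all $z$ near $E_0$.

For $j\le k$ we have $G^\Lambda(j,k)=G^\Lambda(k,k)\psi(j)/\psi(k)$. By \eqref{eq:gamma} and [H2], $\E_{\omega_k}\{|G^\Lambda(k,k)|^\beta\}\le C$. The recursion and [H2] also give
\[
\E_{\omega_{k-1}}\{|\psi(k)|^{-\beta}\}\le C\|\Psi_{k-1}\|^{-\beta}.
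\]
Indeed, either $|\psi(k-1)|$ is comparable to $\|\Psi_{k-1}\|$ and we average, or it is much smaller and then $|\psi(k)|\ge c\|\Psi_{k-1}\|$. So for $j<k$,
\[
\E\{|G^\Lambda(j,k)|^\beta\}\le C\,\E\big\{(\|\Psi_j\|/\|\Psi_{k-1}\|)^\beta\big\}\le C2^{-(k-j)/m}.
\]
With Lemma \ref{lem:fm} and step 1, this proves (ii).

\noindent
3. {\it Dimensions two and three.} We use Aizenman's weak disorder argument \cite{aizenman}. Given $E<\pi^2$, take $t$ from Lemma \ref{lem:gap}. Choose $a<b$ such that $(a,b)$ contains $t$ and a finite value of $\tau_E$. For small $\epsilon$, let $\mu=(1-\epsilon)\mu_0+\epsilon\mu_1$, where $\mu_0$ is uniform on $[t-\epsilon,t+\epsilon]$ and $\mu_1$ is uniform on $[a,b]$. For all $\gamma\in\C$,
\[
\int\frac{|s-t|^{1/2}}{|s-\gamma|^{1/2}}\,d\mu(s)\le\epsilon^{1/2}\int\frac{d\mu(s)}{|s-\gamma|^{1/2}}+\frac{C\epsilon}{(1+|\gamma|)^{1/2}}\le C\epsilon^{1/2}\int\frac{d\mu(s)}{|s-\gamma|^{1/2}},
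\]
with $C$ independent of $\epsilon$. The product $(\omega_l-\gamma_l^\Lambda)G^\Lambda(l,k)$ does not depend on $\omega_l$. Hence $\E\{|V_lG^\Lambda(l,k)|^{1/2}\}\le C\epsilon^{1/2}\,\E\{|G^\Lambda(l,k)|^{1/2}\}$.

Put $F=\max_je^{c|j-k|/4}\,\E\{|G^\Lambda(j,k;z)|^{1/2}\}$, with $c$ from \eqref{eq:ct}. This is finite for nonreal $z$. The identity $G^\Lambda=A^\Lambda-A^\Lambda VG^\Lambda$ gives $F\le C+C\epsilon^{1/2}F$. So \eqref{eq:fm} holds for small $\epsilon$, and $E\in\CLD$. Finally $n(E)>0$ by Proposition \ref{prop:pos}. This proves (iii).
\end{proof}

\end{document}
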